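# Pure infiniteness without exactness and the $C^*$-algebras generated by Hilbert bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchberg and Rørdam asked whether every weakly purely infinite $C^*$-algebra is purely infinite. This was recently proved for exact algebras. We study the question for arbitrary $C^*$-algebras.

We prove that every weakly purely infinite $C^*$-algebra has $\omega$-comparison. If it is $\sigma$-unital, it has the corona factorization property, and it is stable as soon as it has no unital quotient.

As a consequence, a weakly purely infinite algebra is purely infinite if and only if full elements are dense in the properly infinite unital corners of its quotients. This condition holds if the quotients are projectionless, if those corners have finite real rank, or if even one separable $C^*$-algebra fails to be a subquotient. We also verify it for a class of Cuntz–Pimsner algebras whose coefficients need not be exact. We do not decide whether it always holds.

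## 1. Introduction

In [KPW] Kajiwara, Pinzari and Watatani described the ideals of Pimsner's algebra $\mathcal O_X$ [Pi] under a freeness condition on the bimodule $X$. They also used $\mathcal O_X$ to produce simple purely infinite $C^*$-algebras that are not nuclear. When an algebra has many ideals and no approximation property, it is not even known whether the natural notions of pure infiniteness agree.

Kirchberg and Rørdam [KR1, KR2] introduced three such notions. A $C^*$-algebra is *purely infinite* if each positive element is properly infinite. It is *weakly purely infinite* if, for some fixed $n$, the $n$-fold direct sum of each positive element is properly infinite. *Strong* pure infiniteness is the condition needed for classification; it implies the other two. Whether the three coincide was asked in [KR2]; see also [STW].

They coincide for simple algebras and for algebras of real rank zero [KR2], and when the primitive ideal space is finite dimensional and Hausdorff [BK]. The first two coincide in topological dimension zero [ER]. The closest earlier work is the preprint [OAI]. It proves that pure infiniteness always implies strong pure infiniteness, and that weak pure infiniteness implies pure infiniteness for *exact* algebras. Since $\mathcal O_X$ contains its coefficient algebra, the latter result does not apply to bimodules over nonexact algebras.

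Our subject is weak pure infiniteness with no approximation property. In §4 we prove two general results.

* Every weakly purely infinite algebra has $\omega$-comparison and, in the $\sigma$-unital case, the corona factorization property (Theorem 4.2).
* Such an algebra is purely infinite exactly when full elements are dense in the properly infinite unital corners of its quotients (Theorem 4.4).

The proof has three steps. First, suppose that full elements are dense in a unital weakly purely infinite algebra. Then the zeros of an element can be removed by finitely many perturbations, each made on a closed set of primitive ideals. It follows that every full positive element is properly infinite (§3).

Second, full elements are dense in the multiplier algebra of *any* stable $\sigma$-unital algebra. Applying the first step there gives $\omega$-comparison.

Third, $\omega$-comparison reduces pure infiniteness to cutting each positive element into two orthogonal pieces with almost the same support. The pieces need not be equivalent, and the cutting is only a problem where the spectrum has a gap.

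The use of full square-zero elements to pass from weak to ordinary pure infiniteness comes from [BK]. Finding them in two stages, first a splitting and then a common lower bound, follows [TV]. From [OAI] we use only the implication from pure to strong pure infiniteness.

In §5 we apply the criterion. Among other things we obtain a short proof of the exact case, and show that a counterexample would have every separable $C^*$-algebra as a subquotient. In §6 we return to the algebras $\mathcal O_X$.

These results fall short of a complete answer to the question of Kirchberg and Rørdam. What is left is precisely the density condition of Theorem 4.4.

## 2. Comparison of Positive Elements

Ideals are closed and two-sided, and $\mathbb K$ denotes the compact operators on $\ell^2$. For $a\in A$ and $P\in\operatorname{Prim}A$ let $a(P)$ be the image of $a$ in $A/P$. Put
$$\operatorname{supp}a=\{P: a(P)\ne0\}.$$
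An element $b$ lies in the ideal generated by $a$ if and only if $\operatorname{supp}b\subset\operatorname{supp}a$. We call $a$ *full* if it vanishes nowhere. For $a\ge0$ we write $\operatorname{Her}(a)=\overline{aAa}$.

The function $P\mapsto\|a(P)\|$ is lower semicontinuous, and $\{P:\|a(P)\|\ge t\}$ is compact for $t>0$ [Pe]. Compact sets need not be Hausdorff. A strictly positive lower semicontinuous function on a compact set has a positive lower bound. A closed set $Z\subset\operatorname{Prim}A$ is the primitive ideal space of a quotient $A_Z$.

For positive $a,b\in A\otimes\mathbb K$ we write $a\precsim b$ if $x_k^*bx_k\to a$ for some sequence $(x_k)$. We write $n\cdot a$ for the $n$-fold direct sum. We use the following standard facts [KR1, §2].

* If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$.
* $a\precsim b$ if and only if $(a-\varepsilon)_+\precsim b$ for all $\varepsilon>0$. In that case $(a-\varepsilon)_+=x^*x$ for some $x$ with $xx^*\in\operatorname{Her}(b)$.
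* If $a_1,\dots,a_N\in\operatorname{Her}(a)$ are positive and orthogonal, then $a_1\oplus\dots\oplus a_N\precsim a$.

We call $a$ *properly infinite* if $a\oplus a\precsim a$. The algebra $A$ has *property pi-$n$* if $n\cdot a$ is properly infinite for all $a\in A_+$. So $A$ is purely infinite if it has pi-$1$, and weakly purely infinite if it has pi-$n$ for some $n$. We quote three results.

**(2.1)** If $a$ is properly infinite, then $b\precsim a$ for every positive $b$ in the ideal of $A\otimes\mathbb K$ generated by $a$ [KR1, §3].

**(2.2)** Property pi-$n$ passes to quotients and hereditary subalgebras. If $A$ is weakly purely infinite, so is $A\otimes\mathbb K$. If moreover $A$ is $\sigma$-unital, so is the multiplier algebra $M(A)$ [KR2, §4].

**(2.3)** A $C^*$-algebra is purely infinite if and only if it is strongly purely infinite [KR2, OAI].

**2.1. Lemma.** *Let $A$ have property pi-$n$, let $a\in A_+$ and let $a(P)\neq0$. There is $c\in A_+$ with $c(P)\ne0$ and $k\cdot c\precsim a$ for all $k$.*

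*Proof.* Let $\pi$ be an irreducible representation with kernel $P$. The operator $n\cdot\pi(a)$ is nonzero and properly infinite, so it has infinite rank. Thus $\pi$ gives an infinite dimensional irreducible representation of $\operatorname{Her}(a)$.

By Glimm's lemma (Kadison transitivity together with the projectivity of the cone over $M_n$ [Lo]), there is a homomorphism $\varphi:C_0(0,1]\otimes M_n\to\operatorname{Her}(a)$ with $\pi\varphi\ne0$. Put $c=\varphi(\mathrm{id}\otimes e_{11})$. Then $c(P)\ne0$, and $k\cdot c\precsim n\cdot c\precsim a$ by (2.1). ∎

**2.2. Lemma.** *If $A$ has property pi-$n$, then each countable subset of $A$ lies in a separable $C^*$-subalgebra with property pi-$n$.*

*Proof.* Start from a separable subalgebra containing the subset. Choose a countable dense set of its positive elements that is stable under $c\mapsto(c-t)_+$ for rational $t>0$. For each $c$ in this set adjoin countably many elements implementing $2n\cdot c\precsim n\cdot c$. Repeat, and take the closure of the union.

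Let $a\ge0$ lie in the resulting algebra and let $\varepsilon>0$. One of the chosen elements $c$ satisfies $(a-\varepsilon)_+\precsim c\precsim a$ in that algebra. Hence $2n\cdot(a-\varepsilon)_+\precsim n\cdot a$ there. ∎

## 3. Perturbation to Full Elements

In this section we introduce the density condition and study its effect on full elements.

**3.1. Definition.** A unital $C^*$-algebra $B$ has *property $(D)$* if full elements are dense in every nonzero quotient of $B$ whose unit is properly infinite.

Property $(D)$ passes to quotients. It holds if full elements are dense in $B$ itself.

Let $q$ be a projection. We call a selfadjoint $h\in qBq$ *nowhere scalar* if $h(P)\notin\mathbb Rq(P)$ whenever $q(P)\neq0$.

**3.2. Lemma.** *Let $B$ be unital and weakly purely infinite, with property $(D)$.*

*(i) If $a,b\in B_+$ are full, then the elements of $\overline{aBb}$ that are full in $B$ are dense in $\overline{aBb}$.*

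*(ii) If $q\in B$ is a full projection, then the nowhere scalar elements are dense in $(qBq)_{sa}$.*

*Proof.* We treat both cases together. In case (i) put
$$L=\overline{aBb},\qquad \nu_P(y)=\|y(P)\|.$$
In case (ii) put $a=b=q$ and
$$L=(qBq)_{sa},\qquad \nu_P(y)=\operatorname{dist}(y(P),\mathbb Rq(P)).$$
In both cases $\nu_P$ is a seminorm bounded by the norm, and $P\mapsto\nu_P(y)$ is lower semicontinuous. For (ii), note that $2\nu_P(y)$ is the sum of the largest spectral values of $y(P)$ and $-y(P)$ in the corner. We must approximate a given $y\in L$ by elements $y'$ with $\nu_P(y')>0$ for all $P$.

By Lemma 2.1 and compactness there is a finite cover of $\operatorname{Prim}B$ by open sets
$$U_j=\operatorname{supp}c_j\cap\operatorname{supp}d_j,\qquad j=1,\dots,m,$$
where $k\cdot c_j\precsim a$ and $k\cdot d_j\precsim b$ for all $k$.

*Claim.* If $Z\subset U_j$ is closed in $\operatorname{Prim}B$, then every $y\in L$ has arbitrarily small perturbations $y'\in L$ with $\nu_P(y')>0$ on $Z$.

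We may assume that $Z$ is nonempty. The images of $c_j$ and $d_j$ in $B_Z$ are full. Hence $1\oplus1\precsim a$ and $1\oplus1\precsim b$ in $B_Z$. In particular the unit of $B_Z$ is properly infinite, so full elements are dense in $B_Z$.

Choose $v\in\overline{aB}$ and $w\in\overline{bB}$ whose images in $B_Z$ are isometries. In case (ii) choose them so that these isometries have orthogonal ranges. There is an arbitrarily small $z\in B$ such that $v^*yw+z$ has full image in $B_Z$. Put
$$y'=y+vzw^*\quad\text{in case (i)},\qquad y'=y+vzw^*+wz^*v^*\quad\text{in case (ii)}.$$
For $P\in Z$ we have $(v^*y'w)(P)=(v^*yw+z)(P)\ne0$. In case (ii) we also have $(v^*qw)(P)=0$. This proves the claim.

Put $W_j=U_j\cup\dots\cup U_m$ and $W_{m+1}=\emptyset$. Starting from $y_0=y$, we construct $y_j\in L$, as close to $y_{j-1}$ as we wish, such that
$$\nu_P(y_j)>0\quad\text{for }P\notin W_{j+1}.\tag{3.1}$$
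For $j=0$ this condition is empty.

Suppose $y_{j-1}$ is given. The complement of $W_j$ is compact, so there is $\delta>0$ with $\nu_P(y_{j-1})>\delta$ for $P\notin W_j$. The set
$$Z=\{P:\nu_P(y_{j-1})\le\delta\}\setminus W_{j+1}$$
is closed and contained in $U_j$. By the claim there is $y_j$ with $\|y_j-y_{j-1}\|<\delta$ and $\nu_P(y_j)>0$ on $Z$. At the other points outside $W_{j+1}$ we have
$$\nu_P(y_j)\geq\nu_P(y_{j-1})-\|y_j-y_{j-1}\|>0.$$
Thus (3.1) holds, and $y_m$ is the required approximation. ∎

The next lemma cuts a positive element into two pieces. Its hypothesis involves only projections in quotients.

**3.3. Lemma.** *Let $A$ be a $C^*$-algebra, let $a\in A_+$, and let $K\subset\operatorname{supp}a$ be compact. Assume that nowhere scalar elements are dense in $(q(A/I)q)_{sa}$ whenever $I$ is an ideal and $q\in A/I$ is a nonzero projection that vanishes at no point of $K\cap\operatorname{Prim}(A/I)$. Then $\operatorname{Her}(a)$ contains two orthogonal positive elements whose supports contain $K$.*

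*Proof.* We first find $h\in\operatorname{Her}(a)_+$ such that
$$h(P)\text{ has at least two distinct nonzero spectral values for each }P\in K.\tag{3.2}$$

Since $\|a(P)\|$ is bounded below on $K$, functional calculus gives a positive contraction $h_0\in\operatorname{Her}(a)$ with $\|h_0(P)\|=1$ on $K$. Let $I$ be the ideal generated by $g(h_0)$, where $g$ is continuous and nonzero exactly on $(1/3,2/3)$. The image $\bar h_0\in A/I$ has a spectral projection $q$ for $[2/3,1]$. This projection vanishes at no point of $K\cap\operatorname{Prim}(A/I)$.

Choose a selfadjoint $\bar z\in q(A/I)q$ of norm less than $1/10$ such that $q\bar h_0+\bar z$ is nowhere scalar. If $q=0$, take $\bar z=0$. The corner $q(A/I)q$ lies in the image of $\operatorname{Her}(a)$. So $\bar z$ has a selfadjoint lift $z\in\operatorname{Her}(a)$ with $\|z\|<1/10$. Put $h=(h_0+z)_+$, and let $P\in K$.

* If $I\subset P$, then $h(P)$ commutes with $q(P)$. Its part in that corner is invertible and not scalar.
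* If $I\not\subset P$, then the spectrum of $h_0(P)$ contains $1$ and a point of $(1/3,2/3)$. The spectrum of $h(P)$ has a point within $1/10$ of each.

Thus (3.2) holds.

For $t>0$ let $f_t(s)=s(t-s)_+$. Given $P\in K$, choose $t$ strictly between two nonzero spectral values of $h(P)$. Since $A/P$ is prime, some element $f_t(h)\,y\,(h-t)_+$ with $y\in A$ is nonzero at $P$. By compactness there are finitely many elements
$$x_j=f_{t_j}(h)\,y_j\,(h-t_j)_+$$
such that $d=\sum_jx_jx_j^*$ vanishes nowhere on $K$. Choose $M$ with $M\|d(P)\|>\|h\|$ on $K$, and put
$$k=h-Md\in\operatorname{Her}(a).$$

Let $P\in K$. The choice of $M$ gives $k_-(P)\ne0$.

Let $t$ be the largest of those $t_j$ for which $x_j(P)\neq0$. Then $e=(h(P)-t)_+$ is nonzero and $e\,d(P)=0$. Hence $e\,k(P)\,e=e\,h(P)\,e$ is positive and nonzero, so $k_+(P)\ne0$.

The elements $k_+$ and $k_-$ have the required properties. ∎

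**3.4. Proposition.** *Let $B$ be unital and weakly purely infinite, with property $(D)$. Then every full $a\in B_+$ satisfies $1\oplus1\precsim a$. In particular $a$ is properly infinite.*

*Proof.* Take $K=\operatorname{Prim}B$. Lemma 3.2(ii), applied to the quotients of $B$, gives the hypothesis of Lemma 3.3. So $\operatorname{Her}(a)$ contains orthogonal full positive elements $a_1,a_2$.

By Lemma 3.2(i) there is a full $x\in\overline{a_1Ba_2}$. The elements $xx^*$ and $x^*x$ are orthogonal, equivalent, and lie in $\operatorname{Her}(a)$. Thus $2\cdot x^*x\precsim a$.

Let $B$ have property pi-$n$. Iterating the preceding step gives a full $c\geq0$ with $n\cdot c\precsim a$. By (2.1), $1\oplus1\precsim n\cdot c\precsim a$. ∎

## 4. The Criterion for Pure Infiniteness

We now apply Proposition 3.4 to stable multiplier algebras, where the density condition is automatic.

Let $J$ be $\sigma$-unital. Taking square roots of the differences of an increasing approximate unit gives $f_k\in(J\otimes\mathbb K)_+$ with $\sum_{k\geq1}f_k^2=1$ strictly. We also need the following observation.

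**(4.1)** Let $p_k\in1\otimes B(\ell^2)$ be orthogonal projections and let $x_k=p_kx_k\in J\otimes\mathbb K$. If $\sum x_k^*x_k$ converges strictly, then so does $x=\sum x_k$, and $x^*x=\sum x_k^*x_k$.

To see this, put $x_F=\sum_{k\in F}x_k$ for a finite set $F$. Then $x_F^*x_F=\sum_{k\in F}x_k^*x_k$. So the $x_F$ are bounded, and $x_Fy\to0$ as $\min F\to\infty$ for each $y\in J\otimes\mathbb K$. Also $yx_F=y(\sum_{k\in F}p_k)x_F\to0$.

The interleaving argument in the next lemma is familiar from theorems of Kuiper type, cf. [CH].

**4.1. Lemma.** *If $J$ is $\sigma$-unital, then full elements are dense in $M(J\otimes\mathbb K)$.*

*Proof.* Let $T\in M(J\otimes\mathbb K)$ and $\varepsilon>0$. Choose isometries $s_1,s_2,\dots\in1\otimes B(\ell^2)$ with orthogonal ranges. For $y\in J\otimes\mathbb K$, both $s_i^*y$ and $ys_i$ tend to $0$. Hence we can choose $i_1<j_1<i_2<j_2<\cdots$ successively so that
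$$\|f_ks_{i_k}^*Ts_{j_l}f_l\|<2^{-k-l}\varepsilon\qquad(k,l\ge1).$$
By (4.1), $v=\sum s_{i_k}f_k$ and $w=\sum s_{j_l}f_l$ are isometries, and $\|v^*Tw\|\le\varepsilon$. Thus $v^*(T+2\varepsilon vw^*)w$ is invertible, and $T+2\varepsilon vw^*$ is full. ∎

**4.2. Theorem.** *Let $A$ be any weakly purely infinite $C^*$-algebra.*

*(i) If $A$ is $\sigma$-unital, then every full positive element of $M(A\otimes\mathbb K)$ is properly infinite.*

*(ii) Let $a_1,a_2,\dots\in A_+$. Let $c\in(A\otimes\mathbb K)_+$ lie, for every $k$, in the ideal generated by $a_k$. Then for each $\varepsilon>0$ there is $N$ with*
$$(c-\varepsilon)_+\precsim a_1\oplus\dots\oplus a_N.$$

Part (i) contains the corona factorization property [KN]. Part (ii), applied to $A\otimes\mathbb K$, gives $\omega$-comparison in the sense of [OPR].

*Proof.* (i) This follows from (2.2), Lemma 4.1 and Proposition 3.4.

(ii) Let $A$ have property pi-$n$. Countably many elements suffice to witness the hypothesis on $c$. So by Lemma 2.2 we may assume that $A$ is separable.

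Put $c'=(c-\varepsilon/2)_+$, which we may suppose nonzero. Let $J\otimes\mathbb K$ be the ideal it generates, and choose $(f_k)$ as above.

The compact set $\{P:\|c(P)\|\ge\varepsilon/2\}$ lies in $\operatorname{supp}a_k$. Hence there is $\delta_k>0$ such that $g_k=(a_k-\delta_k)_+$ generates an ideal containing $J$. Put $b_k=\min(a_k/\delta_k,1)$. Then $b_kg_k=g_k$ and $b_k\precsim a_k$. The series
$$b=\sum_kb_k\otimes e_{kk}$$
defines a multiplier of $A\otimes\mathbb K$, and hence of $J\otimes\mathbb K$. We claim that $b$ is full in $M(J\otimes\mathbb K)$.

By (2.1), $f_k^2\precsim n\cdot g_k$. So there are $x_{k1},\dots,x_{kn}\in(g_k^{1/2}\otimes e_{kk})(A\otimes\mathbb K)$ with
$$\Big\|f_k^2-\sum_{l=1}^nx_{kl}^*x_{kl}\Big\|<2^{-k-1}.$$
After multiplying on the right by an element of an approximate unit, we may assume $x_{kl}\in J\otimes\mathbb K$.

Since $x_{kl}^*x_{kl}\le f_k^2+2^{-k-1}$, the series $\sum_kx_{kl}^*x_{kl}$ converges strictly. By (4.1), $x_l=\sum_kx_{kl}$ belongs to $M(J\otimes\mathbb K)$. Moreover
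$$bx_l=x_l,\qquad\Big\|1-\sum_{l=1}^nx_l^*x_l\Big\|\le\frac12 .$$
Thus $\sum_lx_l^*bx_l$ is invertible, which proves the claim.

The algebra $J$ is $\sigma$-unital and weakly purely infinite. By (i) and (2.1), $1\precsim b$ in $M(J\otimes\mathbb K)$. So $z^*bz=1$ for some multiplier $z$. With $y=z(c')^{1/2}\in J\otimes\mathbb K$ we obtain
$$c'=y^*by=\lim_{N\to\infty}y^*\Big(\sum_{k\le N}b_k\otimes e_{kk}\Big)y .$$
For large $N$ this gives $(c-\varepsilon)_+=(c'-\varepsilon/2)_+\precsim a_1\oplus\dots\oplus a_N$. ∎

**4.3. Corollary.** *A $\sigma$-unital weakly purely infinite $C^*$-algebra with no nonzero unital quotient is stable.*

*Proof.* By the criterion of Hjelmborg and Rørdam [HR, §2], a $\sigma$-unital algebra $A$ is stable if the elements $x^*x$ with $x^2=0$ are dense in $A_+$.

Let $h$ be strictly positive. Since no $A/P$ is unital, $0$ is an accumulation point of the spectrum of each $h(P)$. Fix $\delta>0$ and put $K=\{P:\|h(P)\|\ge\delta\}$. By compactness we can choose
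$$\delta=t_0>t_1>t_2>\dots>0$$
so that the spectrum of $h(P)$ meets every interval $(t_k,t_{k-1})$ for all $P\in K$. Let $a_k=g_k(h)$, where $g_k\geq0$ is continuous and nonzero exactly on that interval. The $a_k$ are orthogonal and their supports contain $K$.

Let $c\in\operatorname{Her}((h-\delta)_+)$ be positive, and let $\varepsilon>0$. Then $\operatorname{supp}c\subset K$, and $c$ is orthogonal to all $a_k$. By Theorem 4.2(ii), $(c-\varepsilon)_+\precsim a_1+\dots+a_N$ for some $N$. Thus $(c-2\varepsilon)_+=x^*x$ with $xx^*$ orthogonal to $c$, and so $x^2=0$.

As $\delta$ varies, the elements $c$ are dense in $A_+$. ∎

**4.4. Theorem.** *For a weakly purely infinite $C^*$-algebra $A$ the following are equivalent.*

1. *$A$ is purely infinite.*
2. *For every ideal $I$ and every nonzero properly infinite projection $q\in A/I$, full elements are dense in $q(A/I)q$.*
3. *For every $a\in A_+$ and every compact $K\subset\operatorname{supp}a$, the algebra $\operatorname{Her}(a)$ contains two orthogonal positive elements whose supports contain $K$.*
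4. *$A$ is strongly purely infinite.*

*Proof.* (2) ⇒ (3). Each nonzero unital corner of a quotient of $A$ is weakly purely infinite. Its quotients are again corners of quotients of $A$, so by (2) it has property $(D)$. Apply Lemma 3.2(ii) to its unit. This verifies the hypothesis of Lemma 3.3, which gives (3).

(3) ⇒ (1). Let $a\in A_+$, $\varepsilon>0$ and $K=\{P:\|a(P)\|\ge\varepsilon\}$. Apply (3), keep one piece, apply (3) to the other piece, and continue. We obtain orthogonal positive elements $a_1,a_2,\dots\in\operatorname{Her}(a)$ whose supports contain $K$. Theorem 4.2(ii), with $c=2\cdot(a-\varepsilon)_+$, gives
$$2\cdot(a-2\varepsilon)_+\precsim a_1\oplus\dots\oplus a_N\precsim a .$$
Hence $a$ is properly infinite.

(1) ⇒ (2). It suffices to show that full elements are dense in any unital purely infinite algebra $B$. Let $s_1,s_2\in B$ be isometries with orthogonal ranges. Let $T\in B$ and $\varepsilon>0$, and let $I$ be the ideal generated by $(\varepsilon^2-T^*T)_+$.

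The image $\bar T\in B/I$ is left invertible. Let $r$ be the range projection of $\bar T\bar s_2$. Then $1-r$ is full in $B/I$. Indeed, $r(P)=1$ would give $T(P)s_1(P)=T(P)s_2(P)z$ for some $z$. Then $s_1(P)=s_2(P)z$, which is impossible.

Lift $1-r$ to a positive element of $B$. By adding a suitable positive element of $I$ we obtain a lift $b$ that is full in $B$. Choose $0<\eta<1$ so that $(b-\eta)_+$ is full, and put $e=\min(b/\eta,1)$. Then $e$ also lifts $1-r$.

We claim that $a=(\varepsilon^2-T^*eT)_+$ is full. If $I\subset P$, then $(eTs_2)(P)=0$. If $I\not\subset P$, then $(T^*T)(P)\not\ge\varepsilon^2$, and $T^*eT\le T^*T$. In both cases $a(P)\ne0$.

By (2.1) there are isometries $v\in\overline{(b-\eta)_+B}$ and $w\in\overline{aB}$. They satisfy $vv^*\le e$ and $w^*T^*eTw\le\varepsilon^2$. Thus $\|v^*Tw\|\le\varepsilon$, and $T+2\varepsilon vw^*$ is full.

Finally, (1) ⇔ (4) is (2.3). ∎

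## 5. Applications of the Criterion

**a) Algebras with Projectionless Quotients**

**5.1. Corollary.** *If $A$ is weakly purely infinite and no quotient of $A$ contains a nonzero projection, then $A$ is strongly purely infinite.*

*Proof.* Condition (2) of Theorem 4.4 is empty. ∎

**b) Subquotients and Real Rank**

By a *subquotient* we mean a quotient of a $C^*$-subalgebra. A unital algebra has real rank at most $r$ if the $(r+1)$-tuples of selfadjoint elements with invertible sum of squares are dense [BP].

**5.2. Proposition.** *Let $B$ be a nonzero $C^*$-algebra with properly infinite unit in which full elements are not dense. Then*

*(i) every separable $C^*$-algebra is a subquotient of $B$;*

*(ii) $B$ has infinite real rank.*

*Proof.* Fix a unital copy of $\mathcal O_\infty$ in $B$, with generators $s_0,s_1,\dots$. After rescaling an element outside the closure of the full elements, we obtain $T\in B$ with the following property:
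$$\text{for every contraction }w\in B\text{ there is }P\text{ with }T(P)=w(P).\tag{5.1}$$

(i) Let $x\in M_k$ be a contraction, and let $w$ be its image under an embedding of $M_k$ into $\mathcal O_\infty$. Choose $P$ by (5.1). Since $\mathcal O_\infty$ is simple, it embeds in $B/P$. So every $^*$-polynomial $f$ without constant term satisfies
$$\|f(T)\|\ge\|f(T)(P)\|=\|f(x)\|.$$
Every contraction on a separable Hilbert space is a strong$^*$ limit of its finite compressions. The inequality $\|f(T)\|\ge\|f(x)\|$ therefore holds for all such contractions $x$.

Thus every singly generated $C^*$-algebra is a quotient of $C^*(T)$. A separable algebra $C$ embeds in $C\otimes\mathbb K$, which is singly generated [OZ]. This proves (i).

(ii) Suppose that $B$ has real rank at most $r$. Let $x_j$ be the real part of $s_j^*Ts_j$ for $0\le j\le r$. Choose selfadjoint contractions $z_j$ such that $\sum_j(x_j-z_j)^2$ is invertible. Apply (5.1) to $w=\sum_js_jz_js_j^*$. At the resulting $P$ all the elements $x_j-z_j$ vanish, a contradiction. ∎

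**5.3. Theorem.** *A weakly purely infinite $C^*$-algebra $A$ is strongly purely infinite in each of the following cases.*

*(i) Some separable $C^*$-algebra is not a subquotient of $A$.*

*(ii) Every unital corner of every quotient of $A$ has finite real rank.*

*Proof.* By Proposition 5.2, either assumption implies condition (2) of Theorem 4.4. ∎

**Remark 1.** Exactness and local reflexivity pass to subquotients, and the full group algebra $C^*(\mathbb F_2)$ has neither property [BO]. So Theorem 5.3(i) covers all locally reflexive algebras. It contains the exact case, which is due to [OAI].

**Remark 2.** A counterexample to the question of Kirchberg and Rørdam would solve many noncommutative equations. Let $W(t)$ be a group word in $t$ and unitaries of $\mathcal O_\infty$, in which $t$ has exponent sum $1$. Let $B$ and $T$ be as in (5.1). Let $I$ be the ideal generated by $1-T^*T$ and $1-TT^*$, and let $u$ be the image of $T$ in $B/I$.

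The unitary group of $\mathcal O_\infty$ is connected. Hence $W(u)^{-1}u$ is homotopic to $1$, and it lifts to a unitary $w\in B$. Any $P$ with $T(P)=w(P)$ contains $I$, and then $W(T(P))=1$.

Consequently, if a single such equation has no unitary solution in any $C^*$-algebra containing $\mathcal O_\infty$ unitally, then all weakly purely infinite algebras are purely infinite. We do not know such an equation.

## 6. Bimodules over Arbitrary $C^*$-Algebras

Let $\mathcal A$ be a unital $C^*$-algebra, not assumed simple or exact. Let $X$ be a Hilbert $\mathcal A$-bimodule with isometric unital left action, full and finite projective as a right module.

As in [KPW, §2], we regard the tensor powers $X^k$ as subspaces of $\mathcal O_X$. We write ${}^0\mathcal O_X$ for the dense $^*$-subalgebra generated by $X$. It is $\mathbb Z$-graded by the gauge action. We write $m_0$ for the faithful expectation onto degree $0$.

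A *unit vector* of $X^k$ is an element $S$ with $S^*S=1$. If $X$ is $(II)$-free, then all ideals of $\mathcal O_X$ are gauge invariant [KPW, Theorem 4.3].

**6.1. Theorem.** *Assume that all ideals of $\mathcal O_X$ are gauge invariant, and that $X^k$ has a unit vector for some $k\ge1$. Then full elements are dense in $\mathcal O_X$.*

*If $\mathcal O_X$ is weakly purely infinite, then all its full positive elements are properly infinite. If in addition $\operatorname{Prim}\mathcal O_X$ is Hausdorff, of any dimension, then $\mathcal O_X$ is strongly purely infinite.*

*Proof.* Let $S\in X^k$ be a unit vector, $T\in{}^0\mathcal O_X$ and $\varepsilon>0$. Choose $N$ so that $T$ has no component of degree $Nk$. The ideal generated by $T+\varepsilon S^N$ is gauge invariant, so it contains the isometry $S^N$. Hence $T+\varepsilon S^N$ is full. This proves the first assertion, and Proposition 3.4 gives the second.

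For the last assertion, let $q$ be a nonzero properly infinite projection in a quotient of $\mathcal O_X$. Its support $Z$ is compact, hence closed. Passing to $B=(\mathcal O_X)_Z$ does not change the corner defined by $q$, and $q$ is full in $B$. By (2.1) there is an isometry $v\in qB$.

Given $T\in qBq$, choose an arbitrarily small $z\in B$ with $v^*Tv+z$ full. Then $T+vzv^*$ is full in $qBq$. Theorem 4.4 now applies. ∎

We close with a complement whose proof is direct. Theorem 6.1 of [KPW] assumes that $\mathcal A$ is simple and purely infinite. For the real and pseudoreal bimodules of that paper, its compression argument shows that both assumptions can be dropped.

Let $\sigma$ be the canonical unital endomorphism of $\mathcal A'\cap\mathcal O_X$. It satisfies $\sigma^m(T)x=xT$ for $x\in X^m$ [KPW, Lemmas 3.1 and 3.2]. Hence
$$c\,\sigma^p(T)=\sigma^{p+j}(T)\,c\qquad(c\in X^{p+j}(X^p)^*,\ T\in\mathcal A'\cap\mathcal O_X).\tag{6.1}$$

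**6.2. Proposition.** *Suppose that $\mathcal A'\cap X^2$ contains a unit vector $S$ with $\theta=\|S^*\sigma(S)\|<1$. Then $\mathcal O_X$ is strongly purely infinite.*

The hypothesis holds for the bimodules of [KPW, Theorem 5.1], with $S=R(R^*R)^{-1/2}$.

*Proof.* Define isometries $S_j\in\mathcal A'\cap X^{2j}$ by $S_1=S$ and $S_{j+1}=\sigma^j(S)S_j=\sigma(S_j)S$. Since $S^*\sigma^2(T)=TS^*$,
$$S_{j+1}^*\sigma^{j+1}(S_{j+1})=S_j^*\sigma^j(S_j)\,\sigma^j(S^*\sigma(S)).$$
So $\|S_j^*\sigma^j(S_j)\|\le\theta$ for all $j\geq1$.

Let $c=\sum c_i\in{}^0\mathcal O_X$ be selfadjoint, with homogeneous components $c_i$, and let $j\ge1$. For large $p$, compress $c$ by the homogeneous isometry $\sigma^p(S_j)$. This preserves degrees and increases the norm of no component. By (6.1) it fixes $c_0$, and it multiplies the norms of $c_{\pm j}$ by at most $\theta$.

Repeated compressions therefore bring $c$ arbitrarily close to $c_0$. By density, $m_0(b)\precsim b$ for all positive $b\in\mathcal O_X$.

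The element $y=(1-SS^*)\sigma(S)$ satisfies $y^*y\ge1-\theta^2$. So $S$ and $S'=y(y^*y)^{-1/2}$ are isometries in $\mathcal A'\cap\mathcal O_X$ with orthogonal ranges. By (6.1), $\sigma^p(S)$ and $\sigma^p(S')$ asymptotically commute with $m_0(b)$. Thus $m_0(b)$ is properly infinite.

The ideal generated by $m_0(b)$ is gauge invariant, so $m_0$ induces a faithful expectation on the quotient. Hence $b$ lies in that ideal. By (2.1),
$$b\oplus b\precsim m_0(b)\precsim b .$$
So $\mathcal O_X$ is purely infinite, and (2.3) completes the proof. ∎
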